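\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{THE STABLE HARD EDGE LIMITS FOR\\ RIEMANN-HILBERT PROBLEMS OF ARBITRARY SIZE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local parametrix at a hard edge of a larger size Riemann-Hilbert problem is built from Meijer G-functions in one model after another. We prove that the resulting limits are forced by positivity. Without any regularity assumption on the weights, we classify the hard edge scaling limits of polynomial ensembles that are stable under a change of the number of points. They are parametrized by a class of P\'olya frequency functions. For ensembles of size at most $r+1$, which include all multiple orthogonal polynomial ensembles with $r$ weights, they are exactly the Meijer G-processes known from products of at most $r$ Ginibre and truncated unitary matrices, with real parameters. For fixed weights we also give a necessary and sufficient condition for convergence to each limit.
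\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Introduction}

A multiple orthogonal polynomial (MOP) ensemble with $r$ weights is governed by a Riemann-Hilbert problem (RHP) of size $r+1$ \cite{VGK,DK}. To find its scaling limit at a hard edge by steepest descent, one has to guess a local parametrix and match it with the global one. Molag \cite{M1} gave a general method for the matching. The local parametrix is an input of that method, and it has to be found for each model separately.

Away from critical parameters, the same kind of answer keeps coming back. Meijer G-kernels were found for products of Ginibre and truncated unitary matrices \cite{KZ,KKS}, for Cauchy matrix chains \cite{BGS,BB}, for coupled products \cite{SZ}, and for Muttalib-Borodin ensembles in which $\theta$ or $1/\theta$ is an integer \cite{KM,M2,WZ}. A Meijer G-parametrix also appears for Jacobi-Pi\~neiro polynomials \cite{KLS}. For general real $\theta$ one finds the kernel of Borodin \cite{Bo,Wa}, and further kernels come from P\'olya ensembles \cite{Ki,CZ}. Each of these results starts from a specific model. They leave open which limits can occur at all.

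For $r=1$ this question was answered by Eichinger, Luki\'c and Woracek \cite{ELW}. They determined all regularly varying scaling limits of the Christoffel-Darboux kernel of a fixed measure, and at a hard edge only the Bessel kernels occur. Their proof uses de Branges spaces, and thus the Hermitian symmetry of the kernel. This symmetry is lost when $r>1$.

In this paper we answer the question at the hard edge for every size. We treat all polynomial ensembles, including those with no RHP of finite size, and both fixed and varying weights. As in the classical theorems on stable laws and extreme values, we assume that a nondegenerate limit exists and then determine what it can be. The main result is Theorem \ref{thm:main}. Theorem \ref{thm:meijer} says that finite size forces a Meijer G-kernel. Theorem \ref{thm:domain} describes the domains of attraction for fixed weights. The proofs take up Sections \ref{sec:finite}--\ref{sec:conv}, and Section \ref{sec:ex} contains examples.

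\subsection{Set up}

Let $\mu$ be a $\sigma$-finite Borel measure on $(0,\infty)$, and let $f_1,f_2,\ldots$ be real Borel functions with $\int x^k|f_j|\,d\mu<\infty$ for all $k\geq0$. We call $n$ \emph{admissible} if $\det[f_j(x_k)]_{j,k=1}^n$ is non-negative for $x_1<\cdots<x_n$ and does not vanish almost everywhere. The \emph{polynomial ensemble} \cite{KS} $X_n$ is then the random configuration with distribution
\begin{align}\label{eq:ens}
\frac1{Z_n}\Delta(x)\det[f_j(x_k)]_{j,k=1}^n\prod_{k=1}^n d\mu(x_k),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{align}
Let $\cF_n$ be the span of $f_1,\ldots,f_n$. We say that $X_n$ has \emph{size at most $r+1$} if
\begin{align}\label{eq:size}
\dim\{f\in\cF_n : xf\in\cF_n\}\geq n-r.
\end{align}
This holds for every MOP ensemble with weights $w_1,\ldots,w_r$ and any multi-index, since there $\cF_n$ is spanned by the functions $x^kw_j$ with $0\le k<n_j$.

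Convergence of point processes will mean convergence in distribution for the vague topology on $[0,\infty)$. The limits $X$ that we consider have no point at $0$. We call $X$ \emph{nondegenerate} if it is not deterministic and has infinitely many points almost surely.

\subsection{Stable hard edge limits}

\begin{definition}\label{def:stable}
A point process $X$ on $(0,\infty)$ is a \emph{stable hard edge limit} if there are data $\mu,f_1,f_2,\ldots$, an interval $n_0\leq n\leq n_1$ of admissible integers, and constants $c_n>0$, all depending on a parameter $N$, such that as $N\to\infty$
\begin{itemize}
\item[(i)] $c_nX_n\to X$ for every choice of $n=n(N)\in[n_0,n_1]$,
\item[(ii)] $\max_{n_0\le n<n_1}|c_{n+1}/c_n-1|\to0$, but $c_{n_1}/c_{n_0}\not\to1$.
\end{itemize}
\end{definition}

There are two standard situations. For \emph{fixed weights}, the data do not depend on $N$ and every $n$ is admissible. Then every limit of $c_nX_n$ with
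\begin{align}\label{eq:cn}
c_n\to\infty,\qquad c_{n+1}/c_n\to1
\end{align}
is stable. For \emph{varying weights}, containing a factor such as $e^{-NV(x)}$, a limit is stable if it holds uniformly for $n/N$ in some interval, with $c_n=c(n/N)N^b$ and $c$ positive, continuous and non-constant. Thus stability expresses that the hard edge is not critical. Critical kernels such as the one in \cite{KMW} need a tuned value of $n/N$, and we do not classify them.

\subsection{Main results}

Let $\cW$ be the class of functions
\begin{align}\label{eq:W}
W(s)=e^{\sigma s^2+\delta s}\prod_j\frac{e^{s/\lambda_j}}{1+s/\lambda_j},\qquad \sigma\geq0,\quad\delta\in\mathbb R,\quad\lambda_j>0,\quad\sum_j\lambda_j^{-2}<\infty,
\end{align}
for which $\sigma>0$ or the product is infinite. Throughout the paper, $\xi_1,\xi_2,\ldots$ are independent exponential variables with mean $1$. We have $W(s)=\E V^{-s}$, where $\log V$ is the sum of $\sum_j(\xi_j-1)/\lambda_j$ and an independent normal variable with mean $-\delta$ and variance $2\sigma$. We put $L_W(b)=\E e^{-bV}$ and
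\begin{align}\label{eq:K}
&\mathbb K_W(x,y)=\int_0^1\phi(ux)\psi(uy)\,du,\\ \nonumber
&\phi(x)=\sum_{k=0}^\infty\frac{(-x)^k}{k!\,W(k)},\qquad
\psi(y)=\frac1{2\pi i}\int_{\mathcal C}\frac{W(s)}{\Gamma(-s)}y^{-s-1}\,ds.
\end{align}
The contour $\mathcal C$ is oriented upwards. It follows the rays $\arg s=\pm2\pi/3$ in the half-plane $\re s\leq-\epsilon$ and joins them by a vertical segment, where $0<\epsilon<\min(1,\inf_j\lambda_j)$. Changing $\delta$ amounts to a dilation.

\begin{theorem}[\textbf{main result}]\label{thm:main}
For each $W\in\cW$, $\mathbb K_W$ is the correlation kernel of a nondegenerate determinantal point process $X_W$, and different $W$ give different laws. A nondegenerate point process is a stable hard edge limit if and only if it has the law of $X_W$ for some $W\in\cW$.
\end{theorem}

For a RHP of a given size, only finitely many parameters remain.

\begin{theorem}\label{thm:meijer}
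A nondegenerate point process is a stable hard edge limit of ensembles of size at most $r+1$ if and only if, up to a dilation, it is determinantal with kernel
\begin{align}\label{eq:meijer}
\int_0^1
G^{1,q}_{q,p+1}\left(\left.\begin{matrix}-\beta_1,\ldots,-\beta_q\\0,-\alpha_1,\ldots,-\alpha_p\end{matrix}\right|ux\right)
G^{p,0}_{q,p+1}\left(\left.\begin{matrix}\beta_1,\ldots,\beta_q\\ \alpha_1,\ldots,\alpha_p,0\end{matrix}\right|uy\right)du,
\end{align}
where $0\leq q<p\leq r$, all $\alpha_j>-1$, and $\beta_j-\alpha_j$ is a positive integer for $j\leq q$.
\end{theorem}

The kernel \eqref{eq:meijer} is $\mathbb K_W$ for
\begin{align}\label{eq:WG}
W(s)=\text{const}\cdot\frac{\prod_{j=1}^p\Gamma(s+\alpha_j+1)}{\prod_{j=1}^q\Gamma(s+\beta_j+1)}.
\end{align}
For integer parameters it is the hard edge limit of a product of $p-q$ Ginibre matrices and $q$ truncated unitary matrices \cite{KZ,KKS}. Size $2$ allows only the Bessel kernels. Size $3$ allows in addition only the kernels of two Ginibre factors, and of one Ginibre and one truncated unitary factor.

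\begin{theorem}\label{thm:domain}
Consider fixed weights and constants $c_n$ as in \eqref{eq:cn}, and let $W\in\cW$. Then $c_nX_n\to X_W$ if and only if
\begin{align}\label{eq:crit}
\lim_{n\to\infty}L_n(b/c_n)=L_W(b)\quad\text{for all }b>0,\qquad\text{where }L_n(b)=\E\prod_{x\in X_n}\frac{x}{x+b}.
\end{align}
\end{theorem}

For a MOP ensemble, $L_n(b)$ is the $(1,1)$ entry of $Y(-b)^{-1}Y(0)$, where $Y$ solves the RHP \cite{De}. So one monotone scalar function, evaluated off the support, decides whether the limit exists and which one it is.

That P\'olya frequency functions produce ensembles and kernels of the form \eqref{eq:K} is known \cite{KK,FKK,Ki,CZ}. The new point is that no other stable limit exists. The proof has three steps. Adding a point changes the average ratio of characteristic polynomials by a function of rank one, and in a stable limit this change is an infinitesimal dilation. Positivity of the limit process turns the resulting identity into total positivity of a translation kernel, to which Schoenberg's theorem applies. Finally, finite size makes $W(s)/W(s-1)$ rational. In the second step we use the random matrices by which Olshanski and Vershik \cite{OV}, following Pickrell, related Schoenberg's theorem to invariant measures on infinite Hermitian matrices.

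\section{Ensembles with finitely many points}\label{sec:finite}

In this section all indices are admissible, and $\E_n$ is the expectation for $X_n=\{x_1,\ldots,x_n\}$. We write $\cN(x)$ for the number of points in $(0,x]$, and
\begin{align*}
&D(a)=\prod_j(1+a/x_j),\qquad S(a)=\sum_j\frac1{a+x_j},\qquad M_n(a)=\E_nS(a),\\
&R_n(a,b)=\E_n\frac{D(a)}{D(b)},\qquad P_n(a)=\E_n\prod_j(a+x_j),\qquad Q_n(b)=\E_n\prod_j\frac1{b+x_j}.
\end{align*}
Notice that $L_n(b)=R_n(0,b)$. The \emph{rank} of a function $R(a,b)$ is the dimension of the span of the functions $R(\cdot,b)$.

\subsection{Ratios of characteristic polynomials}

Part (a) of the next lemma is the Giambelli compatibility of polynomial ensembles \cite{BOS,ASW}, and part (c) is a form of the Christoffel-Darboux formula \cite{DK}. We include the short proofs.

\begin{lemma}\label{lem:alg}
\textup{(a)} For $b_j\notin(-\infty,0]$ and $a_i\neq b_j$ we have
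\begin{align}\label{eq:fay}
\det\left[\frac1{b_j-a_i}\right]_{i,j=1}^m\E_n\prod_{i=1}^m\frac{D(a_i)}{D(b_i)}=\det\left[\frac{R_n(a_i,b_j)}{b_j-a_i}\right]_{i,j=1}^m.
\end{align}
\textup{(b)} We have
\begin{align}\label{eq:step}
R_{n+1}(a,b)-R_n(a,b)=(a-b)P_n(a)Q_{n+1}(b).
\end{align}
For each $a>0$, the ratios $P_n(a)/P_n(1)$ and $Q_n(a)/Q_n(1)$ are monotone in $n$.\\
\textup{(c)} If $X_n$ has size at most $r+1$, then $R_n$ has rank at most $r+1$.
\end{lemma}

\begin{proof}
Let $g_b(x)=1/(x+b)$. Let $\Pi_ng_b$ be the polynomial of degree less than $n$ for which $u_b=g_b-\Pi_ng_b$ is $\mu$-orthogonal to $\cF_n$. Let $Ig_b$ be the Lagrange interpolant of $g_b$ at $x_1,\ldots,x_n$, so that
\begin{align*}
(g_b-Ig_b)(-a)=\frac{D(a)}{(b-a)D(b)}.
\end{align*}
Take the determinant of the functions $1,\ldots,x^{n-1},g_{b_1},\ldots,g_{b_m}$ at the points $x_1,\ldots,x_n,-a_1,\ldots,-a_m$. It equals $\Delta(x)\det[(g_{b_j}-Ig_{b_j})(-a_i)]$. It does not change when each $g_{b_j}$ is replaced by $u_{b_j}$. After this replacement, expand along the rows of $x_1,\ldots,x_n$ and integrate against $\det[f_j(x_k)]$. By Andr\'eief's identity, each $n\times n$ minor that contains some $u_{b_j}$ contributes zero. Hence
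\begin{align*}
\E_n\det[(g_{b_j}-Ig_{b_j})(-a_i)]=\det[u_{b_j}(-a_i)].
\end{align*}
For $m=1$ this says that $R_n(a,b)=(b-a)u_b(-a)$ and $\Pi_ng_b=\E_nIg_b$. For general $m$ it then gives (a).

The polynomial $\Pi_{n+1}g_b-\Pi_ng_b$ has degree at most $n$ and is orthogonal to $\cF_n$. So it is a multiple of $\E_n\prod_j(x-x_j)$. Its coefficient of $x^n$ is that of $\E_{n+1}Ig_b$, namely $(-1)^nQ_{n+1}(b)$. This proves \eqref{eq:step}, and $R_n(a,b)$ is thus monotone in $n$ for $a,b>0$. Now $P_n(a)/P_n(1)$ is $R_n(a,1)$ for the measure $(1+x)d\mu$, and $Q_n(a)/Q_n(1)$ is $R_n(1,a)$ for the measure $d\mu/(1+x)$. This proves (b).

Finally, $R_n(-x,b)=(x+b)u_b(x)$ is a polynomial of degree at most $n$ that is orthogonal to the space in \eqref{eq:size}. Since $Z_n\neq0$, these are at least $n-r$ independent conditions, and (c) follows.
\end{proof}

\subsection{Monotonicity and fluctuations}

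\begin{lemma}\label{lem:fkg}
\textup{(a)} $\Cov(\cN(x),\cN(y))\geq0$ for all $x,y>0$.\\
\textup{(b)} If $\Phi\geq0$ is a non-decreasing functional of the counting function $\cN$, then $\E_n\Phi\leq\E_{n+1}\Phi$. Moreover, $\E_{n+1}\cN(x)\leq\E_n\cN(x)+1$.
\end{lemma}

\begin{proof}
We use two known facts. First, if all maximal minors $A_I$ of a real matrix are non-negative, then $A_IA_J\leq A_{I\wedge J}A_{I\vee J}$, where the minimum and maximum of increasing tuples are taken entrywise \cite[Section 8]{La}. Second, if a probability density $\rho$ with respect to a product measure on a product of ordered spaces satisfies $\rho(x)\rho(y)\leq\rho(x\wedge y)\rho(x\vee y)$, then increasing functions are positively correlated. This is the FKG inequality \cite{KR}. By the first fact, applied to both determinants in \eqref{eq:ens}, the second applies to the ordered points. This gives (a).

For (b), add a point $\infty$ of mass $1$ to $(0,\infty)$, and give $f_j$ and $x^{j-1}$ the value $\delta_{j,n+1}$ there. Both determinants of order $n+1$ remain non-negative. The resulting ensemble is a mixture of $X_{n+1}$ and $X_n\cup\{\infty\}$. By FKG, $\Phi$ is negatively correlated with the event that $\infty$ is occupied, which is the first claim. For the second, add the point $0$ instead, with values $(-1)^n\delta_{j,n+1}$. The number of points in $[0,x]$ is positively correlated with the event that $0$ is occupied.
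\end{proof}

For $a,b>0$ we put $T_n(a,b)=\log(D(a)/D(b))-\int_b^aM_n$. This variable has mean zero.

\begin{lemma}\label{lem:var}
For every polynomial ensemble and all $a,b>0$, $\theta\in\mathbb R$, we have
\begin{align}\label{eq:var}
\Var S(a)\leq\frac1{a^2},\qquad \E_ne^{\theta T_n(a,b)}\leq e^{\frac12\theta^2\log^2(a/b)},\qquad \E_ne^{T_n(a,b)}\leq1+\frac{(a-b)^2}{ab}.
\end{align}
If $g_1,g_2$ are bounded Lipschitz functions, $g_2$ is monotone and $|g_1'|\leq|g_2'|$, then
\begin{align}\label{eq:comp}
\Var\sum_jg_1(x_j)\leq\Var\sum_jg_2(x_j).
\end{align}
\end{lemma}

\begin{proof}
Since $\sum_jg(x_j)=ng(\infty)-\int g'\cN$, Lemma \ref{lem:fkg}(a) gives \eqref{eq:comp}.

Take $m=2$ in \eqref{eq:fay}, multiply by $(b_1-a_1)(b_2-a_2)$, and apply $\partial_{a_1}\partial_{a_2}$ at $a_i=b_i$. The result is
\begin{align}\label{eq:cov}
\E_n[S(a)S(b)]-M_n(a)M_n(b)=\frac{R_n(a,b)R_n(b,a)-1}{(a-b)^2}.
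\end{align}
With $a=\zeta$ and $b=\bar\zeta$, the right-hand side is $(1-|R_n(\zeta,\bar\zeta)|^2)/(2\im\zeta)^2$. So $S(\zeta)-M_n(\zeta)$ has $L^2$-norm at most $1/(2|\im\zeta|)$. On a circle $|\zeta-a|=\rho<a$ we have $|(\zeta-a)^2-\rho^2|=2\rho|\im\zeta|$. The maximum principle for the $L^2$-valued function $((\zeta-a)^2-\rho^2)(S(\zeta)-M_n(\zeta))$ gives $\Var S(a)\leq\rho^{-2}$. Letting $\rho\to a$ proves the first bound.

By Minkowski's inequality, $\Var T_n(a,b)\leq\log^2(a/b)$. This remains true after multiplying $\mu$ by $((a+x)/(b+x))^\theta$. Hence the second derivative of $\log\E_ne^{\theta T_n}$ in $\theta$ is at most $\log^2(a/b)$, which proves the second bound. By Jensen's inequality, $\E_ne^{T_n}\leq\E_ne^{T_n}\,\E_ne^{-T_n}=R_n(a,b)R_n(b,a)$. The third bound now follows from \eqref{eq:cov} and the first.
\end{proof}

\section{The dilation identity}\label{sec:dil}

\begin{proposition}\label{prop:dil}
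Let $X=\{x_j\}$ be a nondegenerate stable hard edge limit. Then $\E\sum_j(1+x_j)^{-1}<\infty$, and there is a constant $\kappa\geq0$ such that
\begin{align*}
D(a)=e^{\kappa a}\prod_j(1+a/x_j)\qquad\text{and}\qquad R(a,b)=\E\frac{D(a)}{D(b)}
\end{align*}
have the following properties.
\begin{itemize}
\item[(a)] The averages $\E\prod_iD(a_i)/D(b_i)$ are analytic for $a_i\in\mathbb C$, $b_i\notin(-\infty,0]$, and satisfy \eqref{eq:fay}.
\item[(b)] There are functions $P$ and $Q$, with $P$ entire and $P(0)=1$, such that
\begin{align}\label{eq:dil}
(a\partial_a+b\partial_b)R(a,b)=(a-b)P(a)Q(b).
\end{align}
\item[(c)] $\E\prod_j(1+b/x_j)^{-1}=\mathcal O(b^{-k})$ as $b\to\infty$, for every $k$.
\item[(d)] If the ensembles have size at most $r+1$, then $R$ has rank at most $r+1$.
\end{itemize}
\end{proposition}

The proof takes up this section. We pass to subsequences of $N$ freely. By rescaling we may assume that $c_{n_0}=1$. For some $\Theta>1$, we decrease $n_1$ to the first index at which $c_n$ leaves $(1/\Theta,\Theta)$.

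\subsection{Limits of the centered averages}\label{sec:cent}

Choose $n=n(N)$ with $c_n\to t$, so that $X_n\to X/t$. Let $g$ be Lipschitz with compact support in $[0,\infty)$. The sums $\sum_jg(x_j)$ converge in distribution, and they have bounded variance by Lemma \ref{lem:var}. Hence they are bounded in $L^2$ and their means converge. In particular, the mean counting function $\nu$ of $X$ is finite, $\nu(0+)=0$, and
\begin{align}\label{eq:mean}
\E_n\cN(x)\to\nu(tx)\qquad\text{for almost every $x$, boundedly on bounded sets.}
\end{align}
If $n'\leq n$ and $c_{n'}\to t'$, then $\nu(t'x)\leq\nu(tx)$ by Lemma \ref{lem:fkg}(b). For $t'>t$, iteration would give $\nu=0$. So $t'\leq t$. Replacing $c_n$ by its running maximum, we may assume that $c_n$ is non-decreasing and that $c_{n_1}\to\Theta$.

Next let $g(x)=\log((a+x)/(b+x))$. Write $g$ as the sum of $g(\max(x,H))$ and a function supported in $[0,H]$. The derivative of the first part is at most $4|a-b|/(H+x)^2$ in modulus. By Lemma \ref{lem:var}, this part contributes a term of $L^2$-norm at most $4|a-b|/H$ to $T_n(a,b)$. It follows that the centered sums of the second part over $X$ converge in $L^2$ as $H\to\infty$, say to $T(a,b)$, and that
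\begin{align*}
T_n(a,b)\to T(ta,tb)
\end{align*}
in distribution, jointly for finitely many pairs $(a,b)$. By \eqref{eq:var}, all joint exponential moments converge, and $T$ inherits the last two bounds in \eqref{eq:var}. We put $R^\circ(a,b)=\E e^{T(a,b)}$. Since $T(a,b)=T(a,1)-T(b,1)$, these bounds show that $R^\circ$ is continuous.

\begin{lemma}\label{lem:notone}
$R^\circ$ does not have rank one.
\end{lemma}

\begin{proof}
Otherwise $R^\circ(2,1)R^\circ(1,2)=R^\circ(1,1)R^\circ(2,2)=1$. By Jensen's inequality, $T(2,1)=0$ almost surely. Then $\Var T_{n_0}(2,1)\to0$. By \eqref{eq:comp}, every compactly supported Lipschitz linear statistic of $X$ has variance zero. So $X$ is deterministic, a contradiction.
\end{proof}

\subsection{Adding points in the limit}\label{sec:clock}

We measure the number of added points by $\tau_n=M_n(1)-M_{n_0}(1)$. Differentiating \eqref{eq:step} at $a=b=1$ gives
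\begin{align*}
\tau_{n+1}-\tau_n=P_n(1)Q_{n+1}(1)=\int_0^\infty\frac{\E_{n+1}\cN(x)-\E_n\cN(x)}{(1+x)^2}\,dx.
\end{align*}
The numerator lies in $[0,1]$. By \eqref{eq:mean} and $c_{n+1}/c_n\to1$, these positive steps tend to $0$ uniformly in $n$. Put
\begin{align*}
J(t)=\int_0^\infty\frac{\nu(tx)-\nu(x)}{(1+x)^2}\,dx,\qquad t\geq1.
\end{align*}
We may assume that $\tau_{n_1}\to\tau_*\le\infty$, and Fatou's lemma gives $\tau_*\geq J(\Theta)>0$.

For $0\leq\tau<\tau_*$, let $n(\tau)$ be the largest $n$ with $\tau_n\leq\tau$. If $\tau_*<\infty$, we also put $n(\tau_*)=n_1$. By Helly's theorem we may assume that $c_{n(\tau)}\to t(\tau)$ for all $\tau$, with $t$ non-decreasing and $t(0)=1$. Define $\gamma$ by
\begin{align}\label{eq:clock}
J(t(\tau))+\gamma(\tau)=\tau.
\end{align}
By Fatou's lemma again, $J(t(\tau))$ is finite and $\gamma$ is non-decreasing. The positive measure with density $(\E_{n(\tau)}\cN(x)-\E_{n_0}\cN(x))/(1+x)^2$ has mass tending to $\tau$. By \eqref{eq:mean}, a mass $\gamma(\tau)$ of it escapes to infinity. Integrating $(1+x)^2/(a+x)^2$ against it, we find, locally uniformly for $a>0$,
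\begin{align*}
M_{n(\tau)}(a)-M_{n_0}(a)\to k_\tau(a):=\int_0^\infty\frac{\nu(t(\tau)x)-\nu(x)}{(a+x)^2}\,dx+\gamma(\tau).
\end{align*}

Now put $e(a)=\exp\int_1^aM_{n_0}$ and
\begin{align*}
\widehat R_n(a,b)=\frac{e(b)}{e(a)}R_n(a,b),\qquad \widehat P_n(a)=\frac{P_n(a)}{e(a)P_n(1)},\qquad \widehat Q_n(b)=\frac{e(b)Q_{n+1}(b)}{Q_{n+1}(1)}.
\end{align*}
By the above,
\begin{align}\label{eq:Rtau}
\widehat R_{n(\tau)}(a,b)\to\mathcal R_\tau(a,b):=\exp\left(\int_b^ak_\tau\right)R^\circ(t(\tau)a,t(\tau)b).
\end{align}
On the other hand, summing \eqref{eq:step} gives
\begin{align}\label{eq:sum}
\widehat R_n(a,b)-\widehat R_{n'}(a,b)=(a-b)\int_{\tau_{n'}}^{\tau_n}\widehat P_{n(u)}(a)\widehat Q_{n(u)}(b)\,du.
\end{align}
Both factors in the integrand are positive and monotone in $u$, by Lemma \ref{lem:alg}(b). Also $\widehat P_n(1)=\widehat Q_n(1)=1$. Taking $b=1$ or $a=1$ in \eqref{eq:sum} thus shows that each factor is bounded on compact subsets of $(0,\tau_*)$, uniformly in $N$. By Helly's theorem we may assume that they converge to monotone functions $\mathcal P_u(a)$ and $\mathcal Q_u(b)$ of $u$, for all rational $a,b>0$. We can then pass to the limit in \eqref{eq:sum}.

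Call $\tau\in(0,\tau_*)$ \emph{good} if $t$ and $\gamma$ are differentiable at $\tau$ and these countably many monotone functions are continuous at $\tau$. Almost every $\tau$ is good, and for good $\tau$ we have
\begin{align}\label{eq:der}
\partial_\tau\mathcal R_\tau(a,b)=(a-b)\mathcal P_\tau(a)\mathcal Q_\tau(b)\qquad\text{for all rational }a,b>0.
\end{align}

\subsection{Proof of Proposition \ref{prop:dil}}\label{sec:pfdil}

Suppose that $t=1$ on $[0,\tau_*)$. Then $\mathcal R_\tau=e^{\tau(a-b)}R^\circ$. By \eqref{eq:der} and continuity, $R^\circ$ has rank one, contrary to Lemma \ref{lem:notone}. So $J(t)<\infty$ for some $t>1$. For $H>t$ we have
\begin{align*}
\int_1^H\frac{\nu(tx)-\nu(x)}{x^2}\,dx\geq(t-1)\int_t^H\frac{\nu(x)}{x^2}\,dx-\int_1^t\frac{\nu(x)}{x^2}\,dx.
\end{align*}
Therefore $M(a):=\E\sum_j(a+x_j)^{-1}$ is finite for $a>0$.

Let $D_0$ and $R_0$ denote $D$ and $R$ with $\kappa=0$. We now have $T(a,b)=\log(D_0(a)/D_0(b))-\int_b^aM$. Locally uniformly for $a\in\mathbb C$ and $b\notin(-\infty,0]$, the ratio $|D_0(a)/D_0(b)|$ is bounded by a power of $D_0(2)/D_0(1)$, which has all moments. This gives the analyticity in (a). Neither \eqref{eq:fay} nor the rank of $R$ is affected when $D$ is multiplied by a deterministic positive function. Hence (a) and (d) follow, for any $\kappa$, from Lemma \ref{lem:alg} and Subsection \ref{sec:cent}. For $b\geq1$, the last bound in \eqref{eq:var} gives
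\begin{align*}
\E\frac1{D_0(b)}\leq R_0(1,b)\leq b\exp\left(-\int_1^bM\right).
\end{align*}
Since $X$ is infinite, $aM(a)\to\infty$ as $a\to\infty$. This proves (c).

We have $k_\tau(a)=tM(ta)-M(a)+\gamma$, so that
\begin{align*}
\mathcal R_\tau(a,b)=\exp\left(-\int_b^aM\right)e^{\gamma(\tau)(a-b)}R_0(t(\tau)a,t(\tau)b).
\end{align*}
The function $J(t)=tM(t)-M(1)$ is smooth, with $J'>0$. Let $\tau$ be good. If $t'(\tau)=0$, then $\gamma'(\tau)=1$ by \eqref{eq:clock}, and \eqref{eq:der} again contradicts Lemma \ref{lem:notone}. So $t'(\tau)>0$, and we put
\begin{align}\label{eq:kappa}
\kappa=\gamma'(\tau)/t'(\tau)\geq0.
\end{align}
By \eqref{eq:der} and continuity, $(a\partial_a+b\partial_b+\kappa(a-b))R_0$ is $a-b$ times a function of rank at most one. The same then holds for $(a\partial_a+b\partial_b)R$, since $R=e^{\kappa(a-b)}R_0$. The quotient by $a-b$ is entire in $a$, and at $a=0$ it equals $-\partial_bR(0,b)>0$. This proves (b).\qed

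\section{Solving the dilation identity}\label{sec:solve}

In this section $X$ is as in Proposition \ref{prop:dil}, and $\kappa\geq0$ is any constant for which \eqref{eq:dil} holds. With the $\xi_j$ independent of $X$, we define
\begin{align}\label{eq:V}
V=\kappa+\sum_j\frac{\xi_j}{x_j},\qquad W(s)=\E V^{-s},\qquad L(b)=\E e^{-bV}=R(0,b).
\end{align}
Setting $a=0$ in \eqref{eq:dil} gives $Q=-L'$. Hence $\int_0^\infty u^sQ(u)\,du=\Gamma(s+1)W(s)$ for $s\geq0$.

\subsection{The law of $V$ determines the process}\label{sec:det}

Let $D_{\leq k}$ be the Taylor polynomial of $D$ of degree $k$, and put $F_k(b)=\E[D_{\leq k}(b)/D(b)]$. For $|a|<b$ we have
\begin{align}\label{eq:taylor}
\frac{R(a,b)}{b-a}=\sum_{k=0}^\infty F_k(b)\frac{a^k}{b^{k+1}}.
\end{align}
Dividing \eqref{eq:fay} by $\Delta(a)$ and letting all $a_i\to0$, we get for distinct $b_j>0$
\begin{align}\label{eq:mom}
\E\prod_{j=1}^m\frac1{D(b_j)}=\frac{\det[b_j^{m-1-k}F_k(b_j)]}{\det[b_j^{m-1-k}]},\qquad 1\leq j\leq m,\quad 0\leq k<m.
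\end{align}
Write $P(a)=\sum_kh_ka^k$. Substituting \eqref{eq:taylor} in \eqref{eq:dil} yields $F_k'(b)=-h_kb^kQ(b)$. The function $D$ has non-negative coefficients and is not a polynomial, so $F_k(0+)=1$ and $F_k(\infty)=0$. We conclude that $W(k)$ is finite for every $k$, and that
\begin{align}\label{eq:Fk}
h_k=\frac1{k!\,W(k)},\qquad F_k(b)=h_k\int_b^\infty u^kQ(u)\,du.
\end{align}
The variables $1/D(b)$ are bounded, so their mixed moments determine their joint law. Thus $W$ determines the law of $D$, through \eqref{eq:mom} and \eqref{eq:Fk}.

\subsection{Total positivity}

Recall Schoenberg's theorem \cite{Sch,Ka}. A probability density $\omega$ on $\mathbb R$ is a \emph{P\'olya frequency function} if $\det[\omega(u_i-y_j)]\geq0$ for all increasing tuples $u$ and $y$ of equal length. A continuous density has this property if and only if $\int e^{-su}\omega(u)\,du$, for imaginary $s$, has the form \eqref{eq:W}, where now the $\lambda_j$ may be non-zero real numbers of either sign, finite or infinite in number.

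\begin{proposition}\label{prop:polya}
The function $W$ in \eqref{eq:V} belongs to $\cW$.
\end{proposition}

\begin{proof}
Fix $m\geq1$. The letter $C$ denotes non-zero constants. Put $\vartheta=b\,d/db$ and $U(b)=\E[V^{1-m}e^{-bV}]$. Then $\prod_{l=0}^{m-1}(\vartheta-l)U=b^mU^{(m)}=(-1)^mb^mQ$. We claim that
\begin{align*}
b^{m-1-k}F_k(b)=(-1)^{m+1}h_k\prod_{0\le l<m,\ l\neq m-1-k}(\vartheta-l)\,U(b),\qquad 0\leq k<m.
\end{align*}
Indeed, $\vartheta-(m-1-k)$ maps both sides to $-h_kb^mQ$, and both sides are $o(b^{m-1-k})$ as $b\to\infty$. The operators on the right form a basis of the polynomials in $\vartheta$ of degree less than $m$. So \eqref{eq:mom} becomes
\begin{align}\label{eq:wr}
\Delta(b)\,\E\prod_{i=1}^m\frac1{D(b_i)}=C\det[\vartheta^kU(b_i)].
\end{align}

Let $z_j$ be independent standard complex Gaussian vectors in $\mathbb C^m$, independent of $X$, and put
\begin{align*}
A=\kappa\mathbb I+\sum_j\frac{z_jz_j^*}{x_j}.
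\end{align*}
This random matrix is unitarily invariant. Since $X$ is infinite, $A$ has a density, and its eigenvalues satisfy $0<v_1<\cdots<v_m$ almost surely. For $B=\operatorname{diag}(b_1,\ldots,b_m)$ we have $\E e^{-\operatorname{Tr}BA}=\E\prod_iD(b_i)^{-1}$. By the Harish-Chandra--Itzykson--Zuber formula, \eqref{eq:wr} reads
\begin{align*}
\E\frac{\det[e^{-b_iv_j}]}{\Delta(v)}=C\det[\vartheta^kU(b_i)].
\end{align*}
For fixed $b$ the integrand on the left has constant sign. The right-hand side is integrable over $(0,\infty)^m$, because $W(m)<\infty$. We may therefore integrate against $\prod_ib_i^{s_i-m}db_i$ with $\re s_i=m$ and use Fubini's theorem. After cancelling the factors $\Gamma(s_i-m+1)$, we obtain
\begin{align*}
\E\left[\frac{\prod_jv_j^{m-1}}{\Delta(v)}\det[v_j^{-s_i}]\right]=C\det[s_i^kW(s_i)].
\end{align*}
The same argument bounds the expected modulus of the integrand by a multiple of $\prod_i|\Gamma(s_i-m+1)|^{-1}$, which grows at most exponentially.

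Let $G_\varepsilon$ be the centered normal density with variance $\varepsilon$, and put $\omega(u)=\E G_\varepsilon(u-\log V)$. Multiply the last identity by $\prod_ie^{\varepsilon s_i^2/2+s_iu_i}$ and integrate over the lines $\re s_i=m$. This gives
\begin{align*}
\E\left[\frac{\prod_jv_j^{m-1}}{\Delta(v)}\det[G_\varepsilon(u_i-\log v_j)]\right]=C\det[\omega^{(k)}(u_i)].
\end{align*}
The Gaussian kernel is strictly totally positive, so the left-hand side is positive for $u_1<\cdots<u_m$.

This holds for every $m$. Hence all initial Wronskians of the functions $y\mapsto\omega(u_i-y)$, $i=1,\ldots,m$, are free of zeros on $\mathbb R$. Such functions form a Chebyshev system, so $\det[\omega(u_i-y_j)]\neq0$ for all increasing $u$ and $y$. The sign is constant by connectedness. It is positive, as one sees by taking $y=u$ with the $u_i$ far apart. Thus $\omega$ is a P\'olya frequency function.

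Its Laplace transform is $e^{\varepsilon s^2/2}W(s)$. By Schoenberg's theorem, $W$ has the form \eqref{eq:W} on the imaginary axis, with real $\lambda_j$ and $\sigma\geq-\varepsilon/2$. This factorization is unique and $\varepsilon$ is arbitrary, so $\sigma\geq0$. Since $\E V^{-s}$ is analytic for $\re s>0$ and continuous up to the boundary, all $\lambda_j$ are positive.

Suppose finally that $\sigma=0$ and that there are only $k<\infty$ factors. Then $V$ is distributed as a positive multiple of $\exp\sum_{j\leq k}\xi_j/\lambda_j$. By \eqref{eq:V}, the essential infimum of $V$ is $\kappa$. So $\mathbb P(V\leq\kappa+1/b)$, and with it $e^{\kappa b}L(b)$, is at least of order $b^{-k}$. This contradicts Proposition \ref{prop:dil}(c).
\end{proof}

\subsection{Finite rank}

\begin{proposition}\label{prop:rank}
If $R$ has rank at most $r+1$, then, up to a factor $e^{\delta s}$, $W$ is given by \eqref{eq:WG} with parameters as in Theorem \ref{thm:meijer}.
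\end{proposition}

\begin{proof}
The coefficient of $a^k$ in $R(a,b)$ is $b^{-k}(F_k-F_{k-1})$, where $F_{-1}=0$. Put $\rho(s)=sW(s)/W(s-1)$, $\rho_0=0$, and $\rho_k=h_{k-1}/h_k$ for $k\geq1$. By \eqref{eq:Fk}, for $k\leq r+1<s$,
\begin{align*}
\int_0^\infty b^{-k}(F_k(b)-F_{k-1}(b))\,b^{s-1}db=h_k\Gamma(s)W(s-1)\frac{\rho(s)-\rho_k}{s-k}.
\end{align*}
The first $r+2$ coefficients of $R$ are linearly dependent functions of $b$. So there are constants $d_k$, not all zero, with
\begin{align*}
\rho(s)\sum_{k=0}^{r+1}\frac{d_k}{s-k}=\sum_{k=1}^{r+1}\frac{d_k\rho_k}{s-k}.
\end{align*}
After multiplication by $\prod_{k=0}^{r+1}(s-k)$, the right-hand side is $s$ times a polynomial of degree at most $r$. Hence, in lowest terms,
\begin{align}\label{eq:rat}
\frac{W(s)}{W(s-1)}=\text{const}\cdot\frac{\prod_{j=1}^p(s+\alpha_j)}{\prod_{j=1}^q(s+\beta_j)},\qquad p\leq r.
\end{align}
Let $\ell(z)$ be the number of $j$ with $\lambda_j=z$. Comparing orders at $s=-z$ gives
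\begin{align*}
\ell(z+1)-\ell(z)=\#\{j:\alpha_j=z\}-\#\{j:\beta_j=z\},\qquad z\in\mathbb C.
\end{align*}
Since $\ell$ vanishes outside $(0,\infty)$, the $\lambda_j$ form $p$ strings $\alpha_j+1,\alpha_j+2,\ldots$ with $\alpha_j>-1$. Exactly $q$ of the strings are finite. After relabeling, string $j$ ends at $\beta_j$ for $j\leq q$. By the product formula for $\Gamma$, $W$ equals \eqref{eq:WG} times a factor $e^{\sigma s^2+\delta s}$. Now \eqref{eq:rat} forces $\sigma=0$. Since $W\in\cW$, some string is infinite, so $q<p$.
\end{proof}

\begin{corollary}\label{cor:kappa}
There is only one $\kappa\geq0$ for which \eqref{eq:dil} holds.
\end{corollary}

\begin{proof}
Suppose that it holds for $\kappa_1<\kappa_2$. Subtracting the two identities for $R_0$ shows that $R_0$ has rank at most $2$. We apply Proposition \ref{prop:rank} with $r=1$ and $\kappa=\kappa_2$. It shows that $1/V$ has a gamma distribution, which contradicts $V\geq\kappa_2>0$.
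\end{proof}

\section{Domains of attraction and proof of the main results}\label{sec:conv}

We consider fixed weights and constants as in \eqref{eq:cn}. By Lemma \ref{lem:fkg}(b), $L_n(b)$ decreases with $n$. Since $L_W$ is strictly decreasing, \eqref{eq:crit} implies that $\liminf c_n/c_{n'}\geq1$ as $n\geq n'\to\infty$. The same holds if $c_nX_n$ has a nondegenerate limit, as in Subsection \ref{sec:cent}. In both cases we may assume that $c_n$ is non-decreasing.

\subsection{A Tauberian argument}

\begin{proposition}\label{prop:taub}
Suppose that \eqref{eq:crit} holds for some $W\in\cW$. Then $\prod_{x\in X_n}(1+a/(c_nx))$ converges in distribution, locally uniformly in $a$, to a random entire function $D_W(a)=e^{\kappa a}\prod_j(1+a/x_j)$. The law of $D_W$ is given by \eqref{eq:mom} and \eqref{eq:Fk} with $Q=-L_W'$. In particular, $c_nX_n\to\{x_j\}$.
\end{proposition}

\begin{proof}
Since $L_W(0+)=1$ and $D(b)\geq1+b\sum_j1/x_j$, the sums $\sum_j1/(c_nx_j)$ are tight. The functions $e^{\kappa a}\prod_j(1+a/x_j)$ with $\kappa\geq0$, $x_j>0$ and $\kappa+\sum_j1/x_j\leq H$ form a compact set. So our random polynomials are tight, and their limit points have this form, with $\kappa$ possibly random. Each limit point satisfies $\E[1/D(b)]=L_W(b)$, which decays faster than any power. Hence it is almost surely not a polynomial.

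Put $F_{n,k}(b)=\E_n[D_{\leq k}(b)/D(b)]$. This function decreases in $b$, so the last remark implies
\begin{align}\label{eq:tail}
F_{n,k}(b_n)\to0\qquad\text{whenever $n\to\infty$ and }c_nb_n\to\infty.
\end{align}
Formulas \eqref{eq:taylor} and \eqref{eq:mom} hold for finite $n$ too. It thus suffices to show that $F_{n,k}(b/c_n)$ converges to \eqref{eq:Fk}. For $k=0$ this is \eqref{eq:crit}, so let $k\geq1$.

Let $h_{n,k}$ be the coefficient of $a^k$ in $P_n(a)/P_n(0)$. It is the mean of the $k$th elementary symmetric function of the $1/x_j$ in the ensemble for $x\,d\mu$. By Lemma \ref{lem:fkg}(b), it increases with $n$. Comparing coefficients in \eqref{eq:step}, with $X_0=\emptyset$, gives
\begin{align}\label{eq:Fstep}
F_{n,k}(b)-F_{n+1,k}(b)=h_{n,k}\,b^k\,(L_n(b)-L_{n+1}(b)),\qquad F_{0,k}=1.
\end{align}
Summing from $n$ to $\infty$, we get $h_{n,k}b^kL_n(b)\leq1$. With $b=1/c_n$ this gives $h_{n,k}=\mathcal O(c_n^k)$.

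For $t>0$, let $m(t)$ be the largest $m$ with $c_m\leq tc_n$, so that $c_{m(t)}/c_n\to t$. Along a subsequence, $h_{m(t),k}/c_n^k$ converges to a non-decreasing function $h(t)$ for which $h(t)/t^k$ is bounded. Also $L_{m(t)}(b/c_n)\to L_W(tb)$. Summing \eqref{eq:Fstep} and using upper and lower Riemann-Stieltjes sums, we find
\begin{align}\label{eq:RS}
F_{m(t'),k}(b/c_n)-F_{m(t),k}(b/c_n)\to\int_{t'}^th(u)\,b^{k+1}Q(ub)\,du.
\end{align}
By \eqref{eq:Fstep}, $1-F_{m(t'),k}(b/c_n)=\mathcal O((t'b)^k)$. Letting $t'\to0$ and $t\to\infty$, and using \eqref{eq:tail}, we obtain
\begin{align*}
\int_0^\infty\frac{h(u)}{u^k}\,(ub)^{k+1}Q(ub)\,\frac{du}u=1\qquad\text{for all }b>0.
\end{align*}
This is a convolution equation on the multiplicative group. Its kernel is integrable, with Fourier transform $\Gamma(k+1+iy)W(k+iy)\neq0$. By Wiener's Tauberian theorem it has only one bounded solution, so $h(u)=u^k/(k!\,W(k))$. Since $m(t')\leq n\leq m(1)$ for $t'<1$, the claim now follows from \eqref{eq:RS}, \eqref{eq:tail} and the monotonicity of $F_{n,k}$ in $n$. The zeros converge by Hurwitz's theorem.
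\end{proof}

\subsection{The limiting kernel}

We identify the zeros of $D_W$ with the help of P\'olya ensembles \cite{KK,FKK}. Their hard edge limits are computed in \cite{Ki,CZ} under various conditions. We give a proof that covers all of $\cW$.

\begin{proposition}\label{prop:model}
For every $W\in\cW$ there are fixed weights for which \eqref{eq:crit} holds with $c_n=n$. The process $X_W:=\{x_j\}$ of Proposition \ref{prop:taub} is nondegenerate and determinantal with kernel $\mathbb K_W$.
\end{proposition}

\begin{proof}
In closed vertical strips in $\re s\geq-\epsilon$, the function $W$ decays faster than any power. For $\pi/2\leq|\arg\zeta|\leq2\pi/3$ we have $|e^\zeta/(1+\zeta)|\leq1$, as differentiation along rays shows. This factor is also $\mathcal O(1/\zeta)$ there. In these sectors we therefore have, for every $k$,
\begin{align}\label{eq:Wbound}
W(s)=\mathcal O\left(e^{\delta\re s}(1+|s|)^{-k}\right).
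\end{align}

The density $w$ of $-\log V$ is smooth, and it is a P\'olya frequency function by Schoenberg's theorem. Let $\mu$ be Lebesgue measure and $f_j(x)=(-1)^{j-1}w^{(j-1)}(\log x)/x$. Letting $y_j\to0$ in $\det[w(u_k-y_j)]/\Delta(y)$ shows that $\det[f_j(x_k)]\geq0$ for increasing $x$. Moreover, $\int x^sf_j\,dx=s^{j-1}W(s)$, with absolute convergence for $\re s\geq0$. Hence $Z_n\neq0$ and every $n$ is admissible.

The correlation kernel of $X_n$ is $K_n(x,y)=\sum_{k<n}x^k\ell_k(y)$, where $\ell_0,\ldots,\ell_{n-1}\in\cF_n$ is the basis dual to the monomials. By Lagrange interpolation,
\begin{align}\label{eq:lag}
\int_0^\infty y^s\ell_k(y)\,dy=\frac{W(s)}{W(k)}\prod_{0\le i<n,\ i\neq k}\frac{i-s}{i-k}.
\end{align}
From the proof of Lemma \ref{lem:alg} we have $L_n(b)=bu_b(0)=\int\ell_0(y)\frac{y}{y+b}\,dy$. So for $0<s<1$,
\begin{align}\label{eq:Lmellin}
\int_0^\infty L_n(b)b^{s-1}db=\Gamma(s)W(s)\frac{\Gamma(n-s)}{\Gamma(n)}.
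\end{align}
This means that $L_n(b)=\E e^{-bV\Xi_n}$, where $\Xi_n$ is an independent gamma variable with parameter $n$. Since $\Xi_n/n\to1$, \eqref{eq:crit} holds with $c_n=n$.

Let $x,y$ lie in a compact subset of $(0,\infty)$. We invert \eqref{eq:lag} at $y/n$ along $\re s=-\epsilon$. For large $n$, \eqref{eq:Wbound} allows us to bend this line to $\mathcal C$. We obtain
\begin{align*}
&\frac1nK_n\left(\frac xn,\frac yn\right)=\frac1{2\pi i}\int_{\mathcal C}W(s)\chi_n(s)y^{-s-1}\sum_{k<n}\frac{(-x)^k}{k!\,W(k)(k-s)}\,\frac{\Gamma(n)}{n^k\Gamma(n-k)}\,ds,\\
&\chi_n(s)=-s\,n^s\prod_{i=1}^{n-1}\left(1-\frac si\right)\to\frac1{\Gamma(-s)}.
\end{align*}
The last fraction in the sum lies in $(0,1]$ and tends to $1$. The sum is dominated because $W(k)\geq W(1)^k$. On the two rays, with $\eta=|s|/n$, we have
\begin{align*}
2\log\left|\frac{\chi_{n+1}(s)}{\chi_n(s)}\right|=\log(1+\eta+\eta^2)-|s|\log\left(1+\frac1n\right)\leq\min(\eta^2,1)+\frac{|s|}{2n^2}.
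\end{align*}
Hence $|\chi_n(s)|\leq e^{2|s|+1}|\chi_{n'}(s)|$ for $n\geq n'$. Here $|\chi_{n'}(s)|$ is $(n')^{-|s|/2}$ times a factor of polynomial growth. Fixing a large $n'$, we may apply dominated convergence. Since $1/(k-s)=\int_0^1u^{k-s-1}du$, the limit is $\mathbb K_W(x,y)$, locally uniformly. So $X_W$ is determinantal with this kernel.

It remains to prove nondegeneracy. By \eqref{eq:var} and Fatou's lemma, $D_W'(a)/D_W(a)$ has variance at most $a^{-2}$. It tends to $\kappa$ as $a\to\infty$, so $\kappa$ is deterministic. Since $\E[1/D_W(b)]=L_W(b)$, the variable $V$ has the form \eqref{eq:V}, and $V\geq\kappa$. The density of $V$ is smooth and all its negative moments are finite. Hence $\mathbb P(V\leq\kappa+\eta)=\mathcal O(\eta^k)$ for every $k$ as $\eta\to0$. So $\E\prod_j(1+b/x_j)^{-1}=e^{\kappa b}L_W(b)$ decays faster than any power, and $X_W$ is almost surely infinite. It is not deterministic, because its intensity is absolutely continuous.
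\end{proof}

\subsection{Proof of Theorem \ref{thm:domain}}

Sufficiency of \eqref{eq:crit} follows from Propositions \ref{prop:taub} and \ref{prop:model}. Conversely, suppose that $c_nX_n\to X=X_W$. Let $\kappa$ be the unique constant of Corollary \ref{cor:kappa}.

We return to Subsections \ref{sec:clock} and \ref{sec:pfdil}. Both terms on the left of \eqref{eq:clock} are non-decreasing, and $J'>0$. So $t$ and $\gamma$ are Lipschitz. By \eqref{eq:kappa}, $\gamma'=\kappa t'$ almost everywhere, and thus $\tau=J(t(\tau))+\kappa(t(\tau)-1)$. It follows that $\tau_*$ is finite and equals $J(\Theta)+\kappa(\Theta-1)$, along every subsequence.

We apply this to the interval $[n',n]$, where $n'$ is the least index with $c_{n'}\geq c_n/2$. Put $\theta_n=c_n/c_{n'}$, so that $\theta_n\to2$, and put $\widetilde M_n(a)=\E_n\sum_j(a+c_nx_j)^{-1}$. We get
\begin{align}\label{eq:rec}
\theta_n\widetilde M_n(\theta_n)-\widetilde M_{n'}(1)\to2M(2)-M(1)+\kappa.
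\end{align}
For large $n$ we have $\theta_n/(\theta_n+x)\geq\frac32/(1+x)$ outside a fixed bounded interval. The mean number of rescaled points inside that interval is bounded. So \eqref{eq:rec} gives $\frac32\widetilde M_n(1)\leq\widetilde M_{n'}(1)+\mathcal O(1)$, and by induction $\kappa_n:=\widetilde M_n(1)-M(1)$ is bounded.

Since $(a+x)^{-1}-(1+x)^{-1}=\mathcal O(x^{-2})$, we deduce from \eqref{eq:mean} that $\widetilde M_n(a)=M(a)+\kappa_n+o(1)$, locally uniformly for $a>0$. Now \eqref{eq:rec} says that $2\kappa_n-\kappa_{n'}\to\kappa$. Hence $\limsup|\kappa_n-\kappa|$ is at most half of itself, and $\kappa_n\to\kappa$.

By Subsection \ref{sec:cent}, $R_n(a/c_n,b/c_n)\to R(a,b)$ for $a,b>0$. The left-hand sides are polynomials in $a$ with non-negative coefficients, so they converge at $a=0$ too, by Vitali's theorem. Thus $L_n(b/c_n)$ converges to a function that depends only on the law of $X_W$. For the weights of Proposition \ref{prop:model} this function is $L_W$. This proves \eqref{eq:crit}.\qed

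\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:meijer}}

By Proposition \ref{prop:model}, each $X_W$ is a nondegenerate stable hard edge limit with kernel $\mathbb K_W$. We have just seen that its law determines $L_W$, and hence $W$.

Conversely, let $X$ be a nondegenerate stable hard edge limit. By Propositions \ref{prop:dil} and \ref{prop:polya}, formula \eqref{eq:V} defines a function $W\in\cW$. By Subsection \ref{sec:det} and Proposition \ref{prop:taub}, $D$ has the law of $D_W$. So $X$ has the law of $X_W$, which proves Theorem \ref{thm:main}.

If the ensembles have size at most $r+1$, then Propositions \ref{prop:dil}(d) and \ref{prop:rank} show that $W$ is \eqref{eq:WG}, up to a dilation. In that case $\phi$ and $\psi$ are, up to reciprocal constants, the Meijer G-functions in \eqref{eq:meijer}. In Subsection \ref{sec:JP} we realize each kernel \eqref{eq:meijer} with ensembles of size at most $p+1$. This completes the proof of Theorem \ref{thm:meijer}.\qed

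\section{Examples}\label{sec:ex}

\subsection{M\"untz ensembles}

Let $\lambda_1,\lambda_2,\ldots$ be positive numbers with $\sum_j\lambda_j^{-2}<\infty$, and let $\mu$ be Lebesgue measure on $(0,1)$. Take $f_j(x)=\pm x^{\lambda_j-1}(\log x)^{i_j}$, where $i_j$ is the number of $l<j$ with $\lambda_l=\lambda_j$. Each initial segment is a Chebyshev system, so the signs can be chosen to make every $n$ admissible. The transforms $\int x^sf\,d\mu$ with $f\in\cF_n$ are the polynomials of degree less than $n$, multiplied by $\prod_{j\leq n}(1+s/\lambda_j)^{-1}$. The derivation of \eqref{eq:Lmellin} applies with this product in the place of $W$. It gives
\begin{align*}
L_n(b)=\E\exp\Big(-b\,\Xi_n\,e^{\sum_{j\leq n}\xi_j/\lambda_j}\Big).
\end{align*}
By Theorem \ref{thm:domain}, $c_nX_n\to X_W$, where $c_n=n\exp\sum_{j\leq n}1/\lambda_j$ and $W$ is \eqref{eq:W} with $\sigma=\delta=0$. The choice $\lambda_j=\alpha+1+\theta(j-1)$ is the Jacobi Muttalib-Borodin ensemble, and we recover the limit of Borodin \cite{Bo}.

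\subsection{Jacobi-Pi\~neiro ensembles}\label{sec:JP}

Take parameters as in Theorem \ref{thm:meijer}. Let the $\lambda_j$ run through the $p$ strings $\alpha_i+1,\alpha_i+2,\ldots$, where string $i$ stops at $\beta_i$ for $i\leq q$. The strings may be interleaved in any way, as long as each is traversed completely and in increasing order. Multiplication by $x$ shifts $s$ to $s+1$. So $xf\in\cF_n$ whenever $f$ lies in the M\"untz space obtained from $\lambda_1,\ldots,\lambda_n$ by removing the last exponent used in each string. That space has dimension at least $n-p$, and thus $X_n$ has size at most $p+1$. By the previous example, the limit is a dilation of the process with kernel \eqref{eq:meijer}.

When no two $\alpha_i$ differ by an integer, these are the MOP ensembles with weights $x^{\alpha_1},\ldots,x^{\alpha_p}$ on $(0,1)$, along an arbitrary increasing path of multi-indices. A weight whose index tends to infinity acts as a Ginibre factor. A weight whose index stays bounded acts as a truncated unitary factor.

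\end{document}
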